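\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cP}{\mathcal P}
\newcommand{\al}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\lmd}{\lambda}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
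\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Singularities of homogeneous Ricci flows]{The uniqueness problem for finite time singularities of homogeneous Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a homogeneous Ricci flow becomes singular in finite time, its blow-ups are known to subconverge to spaces that are locally the product of an Einstein manifold and a flat space. We show that the limit does not depend on the subsequence. This holds in all dimensions, for compact and noncompact spaces, and with no isolation or integrability condition on the Einstein factor. More precisely, the flow collapses the fibers of a homogeneous fibration, the rescaled fibers converge to a single Einstein metric, and the unrescaled metrics converge to a smooth metric on the base. The method is adapted from the work of Wang and Yu on infinite spin in the $n$-body problem.
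\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g_0)$ be a connected homogeneous Riemannian manifold of dimension $n$. Choose a connected, closed and transitive group $G$ of isometries and a point $x_0\in M$. Then $M=G/H$, where $H$ is the compact stabilizer of $x_0$. We let the metric evolve by the Ricci flow
\begin{equation}\label{eq;RF}
\partial_t g=-2\Ric(g),\quad g(0)=g_0 .
\end{equation}
On $G$-invariant metrics this is an ordinary differential equation. Let $[0,T)$ be the maximal interval of the invariant solution. \emph{Throughout the paper we assume $T<\infty$.} This is the case, for instance, on every compact $M$ other than a torus \cite{Bo15}. To magnify the singularity, put
\begin{equation}\label{eq;rescaled}
\tau=-\log (T-t),\quad \gm(\tau)=\frac{g(t)}{T-t},\quad\text{so that}\quad \gm'=\gm-2\Ric(\gm),
\end{equation}
where a prime stands for $d/d\tau$.

A basic problem is to describe $\gm(\tau)$ as $\tau\to\infty$. B\"ohm \cite{Bo15} proved that the singularity is of Type I; see also \cite{BLS19}. Blow-ups of such singularities subconverge to nonflat gradient shrinking solitons by Naber \cite{Na10} and Enders, M\"uller and Topping \cite{EMT11}. Homogeneous gradient solitons were described by Petersen and Wylie \cite{PW09}. Together these works give the following result, see \cite{Bo15}.

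\begin{theorem}\label{thm;Bohm}
Every sequence $\tau_i\to\infty$ has a subsequence along which $(M,\gm(\tau_i),x_0)$ converges, in the smooth pointed Cheeger--Gromov sense, to a complete manifold locally isometric to $E^k\times\rr^{n-k}$. Here $k\ge2$ and $E$ is an Einstein manifold with Einstein constant $1/2$.
\end{theorem}

\begin{definition}
Any limit obtained in this way is called a \emph{singularity model} of the flow.
\end{definition}

For compact $M$, B\"ohm also identified the Einstein factor of a model with $K/H$ for an intermediate subgroup $K$. We shall need one subgroup that works for all times, on any $M$. Write $R(\tau)$ for the Ricci endomorphism of $\gm(\tau)$ on $T_{x_0}M$.

\begin{proposition}\label{prop;fiber}
There is a compact subgroup $K$, with $H\subset K\subset G$, whose orbit $F=K\cdot x_0=K/H$ is connected, has dimension $k\ge 2$, and satisfies the following as $\tau\to\infty$.
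\begin{enumerate}
\item[(a).] $|R-\frac12\Pi|_{\gm}\to0$, where $\Pi(\tau)$ is the $\gm(\tau)$-orthogonal projection of $T_{x_0}M$ onto $T_{x_0}F$.
\item[(b).] The induced metrics $h(\tau)=\gm(\tau)|_F$ stay in a compact subset of the cone $\cP$ of $K$-invariant metrics on $F$, and $|\Ric(h)-\frac12h|_h\to0$.
\end{enumerate}
\end{proposition}

The proof is postponed to Section \ref{sec;fiber}. By (b), the limit set of $h(\tau)$ is a compact connected set of Einstein metrics. This leaves the following question.

\emph{Is the singularity model unique? Does $h(\tau)$ converge to one Einstein metric?}

There are two ways in which convergence might fail. The normalizer of $H$ in $K$ acts on $\cP$, so Einstein metrics may come in continuous families of isometric copies, and $h(\tau)$ might travel along such a family forever. It might also travel along a family of non-isometric Einstein metrics. We know of no theorem excluding such families. The expectation that they do not occur is expressed, in a special case, by the finiteness conjecture of B\"ohm, Wang and Ziller \cite{BWZ04}:

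\emph{A compact homogeneous space with pairwise inequivalent isotropy summands carries only finitely many invariant Einstein metrics of volume one.}

We answer both parts of the question without any finiteness assumption. Let $\pi:M\to B=G/K$ be the projection, with fiber $F$.

\begin{theorem}\label{thm;main}
There are a $K$-invariant metric $g_F$ on $F$ with $\Ric(g_F)=\frac12g_F$, a $G$-invariant Riemannian metric $g_B$ on $B$, and constants $C,\nu,\eta>0$ such that the following hold for $t$ close to $T$.
\begin{enumerate}
\item[(a).] The curve $h(\tau)$ has finite length in $\cP$, and
$$\Big|\frac{g(t)|_F}{T-t}-g_F\Big|_{g_F}\le C\,|\log(T-t)|^{-\nu}.$$
\item[(b).] $|g(t)-\pi^*g_B|_{g_0}\le C(T-t)^{\eta}$, and $(M,g(t),x_0)$ converges to $(B,g_B,\pi(x_0))$ in the pointed Gromov--Hausdorff sense.
\item[(c).] As $\lmd\to\infty$, the flows $(M,\lmd g(T-s/\lmd),x_0)$, $s>0$, converge smoothly to $(F,s\,g_F)\times\rr^{n-k}$. In particular the singularity model is unique.
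\end{enumerate}
\end{theorem}

Since the limit in (b) is again a homogeneous Riemannian manifold, the flow can be continued.

\begin{cor}\label{cor;through}
Every homogeneous Ricci flow has a canonical continuation through its singular times, which is continuous in the pointed Gromov--Hausdorff topology. At each singular time the Einstein fibers of a homogeneous fibration collapse. After at most $n/2$ such times, either the space is a point or the flow exists forever.
\end{cor}

For particular classes of spaces, the singularities have been determined by direct study of the differential equations; see Isenberg and Jackson \cite{IJ92} for dimension three and Buzano \cite{Bu14} for two isotropy summands. For general Ricci flows, uniqueness is known when a model is compact, by the \L ojasiewicz--Simon inequality for Perelman's entropy \cite{SW15,Ac12}. Models with a Euclidean factor are much harder. Round cylinders were treated by Colding and Minicozzi \cite{CM21}. The work of Li and Zhang \cite{LZ23} and Fang and Li \cite{FL25} also covers products $E\times\rr^{n-k}$ under conditions on $E$ that obstruct its infinitesimal Einstein deformations. Theorem \ref{thm;main} requires the flow to be homogeneous, but requires nothing of $E$. As far as we know, the question above was open even for compact $M$.

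\begin{remark}
We prove nothing here about blow-downs of immortal or ancient homogeneous flows. For subconvergence in the immortal case see \cite{BL18}.
\end{remark}

The idea of the proof comes from celestial mechanics. Moeckel and Montgomery \cite{MM25} used the \L ojasiewicz inequality to rule out infinite spin at a planar total collision with isolated limiting shape. Wang and Yu \cite{WY25} extended this to a subsystem of the bodies. Their observation is that, in the time variable of the blow-up, the other bodies act on the subsystem as an exponentially decaying time-dependent force, and that such a force does not destroy the finite length of the normalized curve. They later removed the isolation assumption \cite{WY26}. In our setting the fiber $F$ plays the part of the colliding subsystem, the base that of the other bodies, and Einstein metrics that of central configurations.

Two difficulties have no counterpart in \cite{WY25}.

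First, the subsystem is not given in advance. We obtain $K$ from the growth rates of Killing fields. The slowly growing ones turn out to form a subalgebra with compact orbits.

Second, the influence of the base is not small for reasons of scale alone. The projection $\pi$ need not be a Riemannian submersion for $g(t)$, and its failure to be one enters the fiber equation with no decaying factor. We show that this failure obeys a hyperbolic equation, because of the spectral gap for $1$-forms on a positive Einstein manifold. The problem then fits into the following statement, which takes the place of the shadowing theorem of \cite{WY25}.

Let $\Phi$ be a real analytic function on a real analytic Riemannian manifold $\cP$. Let $Z$ be a finite dimensional vector space, with inner products $\langle\cdot,\cdot\rangle_h$ and self-adjoint operators $L_h$ that depend smoothly on $h\in\cP$. Consider a $C^1$ curve $(h,z):[\tau_0,\infty)\to\cP\times Z$ such that, for some $a>0$,
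\begin{equation}\label{eq;abstract}
h'=\nabla\Phi(h)+O(\ep),\quad z'=-L_hz+O(\ep),\quad \ep=|z|^2+e^{-a\tau}.
\end{equation}

\begin{theorem}\label{thm;tool}
Suppose that $h(\tau)$ stays in a compact set, that $z\to0$ and $\nabla\Phi(h)\to0$, and that $L_{h_*}$ is invertible at every limit point $h_*$ of $h(\tau)$. Then there are $\eta\in(0,a)$ and $\nu>0$ such that $|z|=O(e^{-\eta\tau})$ and $\int_\tau^\infty|h'|=O(\tau^{-\nu})$. In particular $h(\tau)$ converges to a critical point of $\Phi$.
\end{theorem}

This is proved in Section \ref{sec;tool}. The second half of that proof is a known argument for asymptotically autonomous gradient systems, see Huang and Tak\'a\v c \cite{HT01}.

\section{Adapted coordinates and the rescaled equations}\label{sec;coord}

Unless stated otherwise, norms and covariant derivatives refer to $\gm(\tau)$, tensors are evaluated on $W=T_{x_0}M$, and $o(1)$ refers to $\tau\to\infty$. Norms of smooth curves are locally Lipschitz, and inequalities for their derivatives are meant almost everywhere. Since Theorem \ref{thm;Bohm} applies to every sequence of times, we have for large $\tau$
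\begin{equation}\label{eq;basic}
\begin{gathered}
|\Rm|\le C,\quad \vol B(x_0,1)\ge c>0,\quad |\nabla\Ric|\to0,\\
|R^2-\tfrac12R|\to0,\quad |\Rm((I-2R)\,\cdot,\cdot,\cdot,\cdot)|\to0 .
\end{gathered}
\end{equation}

The first two lemmas do not rely on Proposition \ref{prop;fiber}, and they will also be used in its proof.

\begin{lemma}\label{lem;growth}
Let $D\subset W$ be a fixed subspace whose orthogonal projections $\Pi(\tau)$ satisfy $|R-\frac12\Pi|\to0$. Let $|w|_*=|w-\Pi w|$ be the quotient norm on $W/D$. Then, uniformly in the fixed vector $w\in W$,
$$|w|'=o(1)|w|\ \text{ if } w\in D,\qquad |w|_*'=(\tfrac12+o(1))|w|_*,\qquad |\Pi w|'\le o(1)|w|.$$
\end{lemma}

\begin{proof}
By \eqref{eq;rescaled}, $\gm'=\gm((I-\Pi)\cdot,\cdot)+o(1)$, which gives the first formula. Put $w^\perp=w-\Pi w$. Its derivative lies in $D$, so $(|w|_*^2)'=\gm'(w^\perp,w^\perp)$, which gives the second. Differentiating $\gm(w^\perp,v)=0$ for $v\in D$ yields
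$$\gm((\Pi w)',v)=\gm'(w^\perp,v)=o(1)|w|_*|v|.$$
Hence $|(\Pi w)'|\le o(1)|w|_*$, and the third formula follows from the first.
\end{proof}

We regard the elements of the Lie algebra $\fg$ of $G$ as vector fields on $M$. This reverses the sign of the bracket, which will not matter. Each $X\in\fg$ is a Killing field for every $\gm(\tau)$. Let $\bar X\in W$ be its value at $x_0$, and let $A_X(\tau)$ be the skew-symmetric endomorphism $w\mapsto\nabla_wX$ of $W$. Then
\begin{equation}\label{eq;bracket}
\overline{[X,Y]}=A_Y\bar X-A_X\bar Y .
\end{equation}

\begin{lemma}\label{lem;killing}
The tensor $\Gamma=\partial_\tau\nabla$ satisfies $|\Gamma|\to0$, and $|A_X|'\le o(1)|\bar X|$ uniformly in $X\in\fg$.
\end{lemma}

\begin{proof}
The variation of the Levi-Civita connection satisfies $|\Gamma|\le3|\nabla\Ric|$, and $A_X'=\Gamma(\cdot,\bar X)$. By skew-symmetry $|A_X|^2=-\tr A_X^2$, an expression that does not involve the metric. So $(|A_X|^2)'\le2|A_X||\Gamma||\bar X|$.
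\end{proof}

Now let $K$ be given by Proposition \ref{prop;fiber}. Choose decompositions
$$\fg=\fk\oplus\fp,\qquad \fk=\fh\oplus\ff,$$
the first $\Ad(K)$-invariant and the second $\Ad(H)$-invariant. We identify $W$ with $\ff\oplus\fp$, so that $D=T_{x_0}F=\ff$. The case $\fp=0$ is allowed. Let $q(\tau)$ be the average of $\gm(\tau)|_\fp$ over $\Ad(K)$.

\begin{lemma}\label{lem;almost}
Uniformly in $X\in\fp$,
$$|\Pi X|+|A_X|=o(1)|X|_*,\qquad \gm(X,X)=(1+o(1))\,q(X,X).$$
Moreover, fix a norm $\|\cdot\|$ on $\fg$. For each $\sigma>0$ there is $C_\sigma$ such that
\begin{equation}\label{eq;q-growth}
C_\sigma^{-1}e^{(\frac12-\sigma)\tau}\|X\|\le |X|_q\le C_\sigma e^{(\frac12+\sigma)\tau}\|X\|,\quad \forall X\in\fp .
\end{equation}
\end{lemma}

\begin{proof}
For $X\ne0$ put $\rho=(|\Pi X|+|A_X|)/|X|_*$. At a fixed time $\rho$ is bounded independently of $X$. By Lemmas \ref{lem;growth} and \ref{lem;killing},
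$$\rho'\le-(\tfrac12+o(1))\rho+o(1).$$
So $\rho\to0$ uniformly. In particular $|X|=(1+o(1))|X|_*$.

Let $Y\in\fk$ and $X\in\fp$, so that $[Y,X]\in\fp$. By \eqref{eq;bracket} and the skew-symmetry of $A_Y$,
$$|\gm([Y,X],X)|=|\gm(A_X\bar Y,X)|\le o(1)|\bar Y||X|^2 .$$
Proposition \ref{prop;fiber}(b) gives $|\bar Y|\le C\|Y\|$. Therefore
$$\Big|\frac{d}{ds}\log|\Ad(\exp sY)X|\Big|\le o(1)\|Y\|.$$
Since $K$ is compact and $K/H$ is connected, every element of $K$ is the product of an element of $H$ and some $\exp Y$, with $Y$ in a fixed bounded subset of $\fk$. As $H$ preserves $\gm$, we get $|\Ad(\kappa)X|=(1+o(1))|X|$ uniformly in $\kappa\in K$. Averaging gives the claim about $q$. Finally \eqref{eq;q-growth} holds for $|X|_*$ by Lemma \ref{lem;growth}, hence for $|X|_q$.
\end{proof}

We next remove the growth of $q$ by a change of variables. Write $q'=q(S\cdot,\cdot)$. The endomorphism $S(\tau)$ of $\fp$ is $q$-symmetric and commutes with $\Ad(K)$. Fix $\tau_0$, put $q_0=q(\tau_0)$, and solve
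$$\iota'=-\tfrac12S\iota,\qquad \iota(\tau_0)=I .$$
Then $\iota(\tau):(\fp,q_0)\to(\fp,q(\tau))$ is a $K$-equivariant isometry. Define a linear map $\al(\tau):\ff\to\fp$ and a $q_0$-symmetric endomorphism $\beta(\tau)$ of $\fp$ by
\begin{equation}\label{eq;coord}
\gm(Y,\iota X)=q_0(\al Y,X),\qquad \gm(\iota X_1,\iota X_2)=q_0((I+\beta)X_1,X_2),
\end{equation}
for $Y\in\ff$ and $X,X_1,X_2\in\fp$.

Both $\al$ and $\beta$ are $H$-equivariant. So $\al$ extends uniquely to a $K$-equivariant $\fp$-valued $1$-form on $F$, and $\beta$ extends to a $K$-equivariant function on $F$ with values in the symmetric endomorphisms of $(\fp,q_0)$. We keep the same letters for the extensions. By the definition of $q$, the function $\beta$ has mean zero with respect to the $K$-invariant probability measure on $F$.

Let $Z$ be the finite dimensional space of all such pairs $z=(\al,\beta)$, with $\beta$ of mean zero. Give it the inner product $\langle\cdot,\cdot\rangle_h$ induced by $h$ and $q_0$ at $x_0$. Lemma \ref{lem;almost} says that
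\begin{equation}\label{eq;z-to-0}
z(\tau)\to0 .
\end{equation}
Let $\delta$ be the codifferential of $(F,h)$. The operator $\delta d$ acts componentwise on $\al$ and $\beta$, and it preserves $Z$. From now on
$$\ep=|z|^2+e^{-\tau/3}.$$

\begin{lemma}\label{lem;ricci}
For $h$-unit vectors $Y,Y_1,Y_2\in\ff$ and $q_0$-unit vectors $X,X_1,X_2\in\fp$,
\begin{align*}
\Ric(\gm)(Y_1,Y_2)&=\Ric(h)(Y_1,Y_2)+O(\ep),\\
\Ric(\gm)(Y,\iota X)&=\tfrac12q_0((\delta d\al)Y,X)+O(\ep),\\
\Ric(\gm)(\iota X_1,\iota X_2)&=\tfrac12q_0((\delta d\beta)X_1,X_2)+O(\ep).
\end{align*}
\end{lemma}

\begin{proof}
Take a basis of $\fg$ made of fixed bases of $\fh$ and $\ff$ and the image under $\iota(\tau)$ of a $q_0$-orthonormal basis of $\fp$. By \cite[7.38]{Be87}, the components of the Ricci tensor in this basis are quadratic polynomials in the structure constants, with coefficients depending smoothly on the Gram matrix of $\gm$. This Gram matrix stays in a compact set of positive matrices, by Proposition \ref{prop;fiber}(b) and \eqref{eq;z-to-0}.

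The structure constants of $[\fk,\fk]$ and $[\fk,\fp]$ do not depend on $\tau$, because $\iota$ is equivariant. By \eqref{eq;q-growth}, those of $[\fp,\fp]$ are $O(e^{(-1+2\sigma)\tau})$ in the $\fk$-directions and $O(e^{(-\frac12+3\sigma)\tau})$ in the $\fp$-directions. Up to an error $O(e^{-\tau/3})$, we may therefore replace $[\fp,\fp]$ by zero.

The resulting Lie algebra is that of $K\ltimes\fp$, and the corresponding homogeneous space is
$$(K\ltimes\fp)/H=F\times\fp,\qquad (\kappa,X)\cdot(y,\xi)=(\kappa y,\Ad(\kappa)\xi+X).$$
Use $q_0$-orthonormal coordinates $\xi^a$ on $\fp$, and indices $i,j$ on $F$. The invariant metric with the Gram matrix \eqref{eq;coord} is the product metric $h+q_0$ plus a symmetric tensor $u$, independent of $\xi$, with components
$$u_{ij}=0,\qquad u_{ia}=\al^a_i,\qquad u_{ab}=\beta_{ab}.$$
By Taylor's formula and \cite[1.174]{Be87}, its Ricci tensor is
$$\Ric(h)+\tfrac12\Delta_Lu-\delta^*\delta u-\tfrac12\nabla^2\tr u+O(|z|^2).$$
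Here the operators are those of the product, and $\Delta_L$ is the Lichnerowicz Laplacian, with principal part $\nabla^*\nabla$.

The function $\tr u=\tr\beta$ is $K$-invariant, hence constant. The $ij$, $ia$ and $ab$ components of $\Delta_Lu$ are $0$, $(d\delta+\delta d)\al^a$ and $\delta d\beta_{ab}$. Since $\delta u=\sum_a(\delta\al^a)\,d\xi^a$, the tensor $\delta^*\delta u$ has only $ia$ components, equal to $\frac12d\delta\al^a$. Adding these terms gives the three formulas.
\end{proof}

\begin{proposition}\label{prop;system}
We have $S=I+O(\ep)$ in the operator norm of $q$, and
\begin{equation}\label{eq;system}
\begin{aligned}
h'&=h-2\Ric(h)+O(\ep),\\
\al'&=\tfrac12\al-\delta d\al+O(\ep),\\
\beta'&=-\delta d\beta+O(\ep).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
The equation for $h$ follows from \eqref{eq;rescaled} and Lemma \ref{lem;ricci}. In the same way
$$\gm'(\iota X_1,\iota X_2)=q_0((I+\beta-\delta d\beta)X_1,X_2)+O(\ep).$$
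Average this over $\Ad(K)$. The functions $\beta$ and $\delta d\beta$ have mean zero, so
$$q'(\iota X_1,\iota X_2)=q_0(X_1,X_2)+O(\ep).$$
This means $S=I+O(\ep)$, and thus $\iota^{-1}\iota'=-\frac12I+O(\ep)$. Now differentiate \eqref{eq;coord} and use Lemma \ref{lem;ricci}. The derivatives of $\iota$ contribute $-\frac12\al$ to $\al'$ and $-(I+\beta)$ to $\beta'$, up to $O(\ep)$. This gives the last two equations.
\end{proof}

\section{Convergence of the rescaled fibers}\label{sec;conv-fiber}

In this section we prove Theorem \ref{thm;main}(a), by checking that Theorem \ref{thm;tool} applies to \eqref{eq;system}. The cone $\cP$ is an open subset of the vector space of $K$-invariant symmetric $2$-tensors on $F$. Give it the analytic Riemannian metric whose value at $h$ is the pointwise inner product of tensors defined by $h$. Set
$$\Phi(h)=2\scal(h)+2\log\vol(F,h),\qquad L_h(\al,\beta)=\big(\delta d\al-\tfrac12\al,\ \delta d\beta\big).$$

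\begin{lemma}\label{lem;gradient}
$\Phi$ is real analytic and $\nabla\Phi(h)=h-2\Ric(h)$.
\end{lemma}

\begin{proof}
The scalar curvature is a rational function of $h$, and the volume is a constant multiple of $\sqrt{\det h}$. The variation of $\scal$ in an invariant direction $u$ is $-\langle\Ric(h),u\rangle_h$ plus a divergence. This divergence is a constant function on the closed manifold $F$, so it vanishes. The variation of $2\log\vol$ is $\langle h,u\rangle_h$.
\end{proof}

\begin{lemma}\label{lem;gap}
$L_h$ is self-adjoint on $Z$ and depends smoothly on $h$. It is invertible whenever $\Ric(h)=\frac12h$.
\end{lemma}

\begin{proof}
Smoothness is clear. The pointwise inner product of two elements of $Z$ is constant on $F$. So $\langle\cdot,\cdot\rangle_h$ is the normalized $L^2$ product, for which $\delta d$ is self-adjoint. Since $F$ is connected, $\delta d$ is injective on functions of mean zero.

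It remains to show that $1/2$ is not an eigenvalue of $\delta d$ on $1$-forms when $\Ric(h)=\frac12h$. Suppose that $\delta d\omega=\mu\omega$, with $\mu\neq0$ and $\omega\ne0$. Then $\delta\omega=0$, and Bochner's formula gives
$$\mu\int_F|\omega|^2=\int_F|\nabla\omega|^2+\frac12\int_F|\omega|^2 .$$
On the other hand, integrating by parts and using $\delta\omega=0$,
$$0\le\frac12\int_F|\nabla_i\omega_j+\nabla_j\omega_i|^2=\int_F|\nabla\omega|^2-\frac12\int_F|\omega|^2 .$$
Hence $\mu\ge1$.
\end{proof}

By Lemma \ref{lem;gradient}, the system \eqref{eq;system} has the form \eqref{eq;abstract} with $a=1/3$. By Proposition \ref{prop;fiber}(b), the curve $h(\tau)$ stays in a compact set, $\nabla\Phi(h)\to0$, and every limit point $h_*$ satisfies $\Ric(h_*)=\frac12h_*$. The remaining hypotheses of Theorem \ref{thm;tool} are \eqref{eq;z-to-0} and Lemma \ref{lem;gap}. We conclude that, for some $\eta\in(0,1/3)$ and $\nu>0$,
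\begin{equation}\label{eq;decay}
|z|+\ep=O(e^{-\eta\tau}),\qquad \int_\tau^\infty|h'|=O(\tau^{-\nu}).
\end{equation}
Let $g_F=\lim h(\tau)$. Since $\tau=-\log(T-t)$, this proves Theorem \ref{thm;main}(a).

\section{Convergence at the singular time}\label{sec;conv-base}

\begin{proof}[Proof of Theorem \ref{thm;main}(b)]
By Proposition \ref{prop;system} and \eqref{eq;decay}, the inner products $b=e^{-\tau}q$ satisfy $|b'|_b=O(e^{-\eta\tau})$. So they converge, at the rate $e^{-\eta\tau}$, to a positive definite $\Ad(K)$-invariant inner product on $\fp$. It defines a $G$-invariant metric $g_B$ on $B$.

Recall that $g(t)=e^{-\tau}\gm(\tau)$. By \eqref{eq;coord} and \eqref{eq;decay},
$$g(t)|_{\ff}=O(e^{-\tau}),\quad g(t)|_{\ff\times\fp}=O(e^{-\tau/2}),\quad g(t)|_\fp=g_B+O(e^{-\eta\tau}).$$
This is the required estimate at $x_0$, and it holds everywhere by $G$-invariance.

By Lemma \ref{lem;almost}, $d\pi$ is $(1+o(1))$-bi-Lipschitz from the $g(t)$-orthogonal complement of each fiber onto the tangent space of $(B,g_B)$. The fibers are compact, so curves in $B$ have horizontal lifts, and the fibers have diameter $O(\sqrt{T-t})$ by (a). Thus, uniformly in $x,y\in M$,
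$$d_{g(t)}(x,y)=(1+o(1))\,d_{g_B}(\pi(x),\pi(y))+O(\sqrt{T-t}).$$
As $\pi$ is onto, this gives the pointed Gromov--Hausdorff convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;main}(c)]
Choose a neighborhood $U$ of $0$ in $\fp$ that is mapped diffeomorphically onto an open subset of $B$ by $X\mapsto\exp(X)K$. Then
$$\Theta_\lmd:F\times\lmd^{1/2}U\to M,\qquad \Theta_\lmd(y,\xi)=\exp(\lmd^{-1/2}\xi)\cdot y,$$
is a diffeomorphism onto an open set. It sends $(x_0,0)$ to $x_0$, and its domains exhaust $F\times\fp$.

Let $y=\kappa x_0$ with $\kappa\in K$, and let $Y\in\ff$, $\zeta\in\fp$. Up to the isometry $\exp(\lmd^{-1/2}\xi)\kappa$, the image under $d\Theta_\lmd$ of the vector $(\kappa_*Y,\zeta)$ at $(y,\xi)$ is the value at $x_0$ of
$$Y+\lmd^{-1/2}\Ad(\kappa^{-1})\Psi(\lmd^{-1/2}\xi)\zeta,\qquad \Psi(X)=\sum_{j\ge0}\frac{(-\ad X)^j}{(j+1)!}.$$
This value has the form $Y_\lmd+\lmd^{-1/2}X_\lmd$ with $Y_\lmd\in\ff$ and $X_\lmd\in\fp$. Here $Y_\lmd\to Y$ and $X_\lmd\to\Ad(\kappa^{-1})\zeta$, locally uniformly in $(\kappa,\xi)$ and with all derivatives.

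Now $\lmd g(T-s/\lmd)=s\gm(\tau)$ for $\tau=\log(\lmd/s)$. By (a), \eqref{eq;z-to-0} and the proof of (b), the quadratic forms
$$(Y,X)\mapsto s\,|Y+\lmd^{-1/2}X|^2_{\gm(\tau)}$$
on $\ff\oplus\fp$ converge to $s\,g_F\oplus g_B$, locally uniformly in $s>0$. Since $g_B$ is $\Ad(K)$-invariant, $\Theta_\lmd^*\big(\lmd g(T-s/\lmd)\big)$ converges to $s\,g_F+g_B(d\xi,d\xi)$ with all spatial derivatives. The time derivatives then converge by \eqref{eq;RF}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor;through}]
If the flow exists forever there is nothing to prove. Otherwise, at time $T$ pass to the limit $(B,g_B)$ given by Theorem \ref{thm;main}(b). Unless $B$ is a point, restart the flow there. The group $G$ acts properly and transitively on $B$, so its image in the isometry group is closed and the same theorem applies again. Each step lowers the dimension by at least two.
\end{proof}

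\section{Proof of Theorem \ref{thm;tool}}\label{sec;tool}

Below $c$ and $C$ are positive constants that may change from line to line, and $\tau$ is large.

We begin with the decay of $z$. The hypotheses give $h'\to0$ and $|L_hz|\ge c|z|$. The quantity $N=\langle L_hz,z\rangle_h$ need not have a sign, but it satisfies
$$N'=-2|L_hz|^2+O(|h'||z|^2)+O(\ep|z|)\le-c|z|^2+Ce^{-2a\tau}.$$
Since $N\to0$, integration shows that $J(\tau)=\int_\tau^\infty|z|^2$ is finite and
$$cJ\le N+Ce^{-2a\tau}\le -CJ'+Ce^{-2a\tau}.$$
By Gronwall's inequality, $J=O(e^{-2\eta\tau})$ for some $\eta\in(0,a)$. Equation \eqref{eq;abstract} also gives $|(|z|^2)'|\le C|z|^2+Ce^{-2a\tau}$. Integrating this over $[\tau,\infty)$, we find $|z|^2=O(e^{-2\eta\tau})$.

It follows that $h'=\nabla\Phi(h)+O(e^{-\eta\tau})$. Put
$$w=|\nabla\Phi(h)|+e^{-\eta\tau},$$
so that $|h'|\le Cw$. We have $\Phi(h)'\ge\frac12|\nabla\Phi(h)|^2-Ce^{-2\eta\tau}$. Hence, for a large constant $C_1$, the bounded function $\Phi(h)-C_1e^{-2\eta\tau}$ has derivative at least $w^2/4$. Let $\Phi_\infty$ be its limit, and set
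$$\mathcal E=\Phi_\infty-\Phi(h)+C_1e^{-2\eta\tau}.$$
Then $\mathcal E>0$, $\mathcal E\to0$ and $\mathcal E'\le-w^2/4$.

The \L ojasiewicz inequality \cite{Lj65} states that every $h_*\in\cP$ has a neighborhood on which $|\Phi-\Phi(h_*)|^\theta\le C|\nabla\Phi|$, for some $\theta\in(\frac12,1)$. The limit set of $h(\tau)$ is compact, and $\Phi=\Phi_\infty$ on it. Covering it by finitely many such neighborhoods, we obtain a single $\theta\in(\frac12,1)$ such that
$$\mathcal E^\theta\le|\Phi(h)-\Phi_\infty|^\theta+Ce^{-2\theta\eta\tau}\le Cw$$
for all large $\tau$. Consequently
$$-(\mathcal E^{1-\theta})'\ge cw\ge c|h'|,\qquad \mathcal E'\le-c\,\mathcal E^{2\theta}.$$
The second inequality gives $\mathcal E=O(\tau^{-1/(2\theta-1)})$. The first then gives
$$\int_\tau^\infty|h'|\le C\mathcal E(\tau)^{1-\theta}=O(\tau^{-\nu}),\qquad \nu=\frac{1-\theta}{2\theta-1}.$$
So $h(\tau)$ converges, and its limit is a critical point because $\nabla\Phi(h)\to0$. \qed

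\section{Proof of Proposition \ref{prop;fiber}}\label{sec;fiber}

By \eqref{eq;basic}, the eigenvalues of $R(\tau)$ approach the set $\{0,\frac12\}$. They are continuous in $\tau$, so the number $k$ of those near $\frac12$ is eventually constant, and $k\ge2$ by Theorem \ref{thm;Bohm}. We first find the tangent space of the fiber, using the standard cone argument for exponential dichotomies.

\begin{lemma}\label{lem;D}
There is a fixed $k$-dimensional subspace $D\subset W$ whose orthogonal projections $\Pi(\tau)$ satisfy $|R-\frac12\Pi|\to0$.
\end{lemma}

\begin{proof}
Let $e(\tau):\rr^n\to(W,\gm(\tau))$ be an orthonormal frame evolving by $e'=(R-\frac12)e$, as in Uhlenbeck's trick. The symmetric matrix $\hat R=e^{-1}Re$ satisfies the rescaled evolution equation of the Ricci tensor,
$$\hat R_{ij}'=(\Delta\Ric)_{ij}+2\Rm_{ipjl}\Ric_{pl}-\Ric_{ij}.$$
The right side vanishes on every limit in Theorem \ref{thm;Bohm}, so $\hat R'\to0$. Let $P(\tau)$ be the spectral projection of $\hat R$ for the eigenvalues near $\frac12$. Then $\hat R-\frac12P\to0$ and $P'\to0$.

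For a fixed nonzero $w\in W$, the vector $y=e^{-1}w$ solves $y'=(\frac12-\hat R)y$. Both $|y|^2$ and $|y-Py|^2$ have derivative $|y-Py|^2+o(1)|y|^2$. Hence their ratio $\phi_w=|y-Py|^2/|y|^2$ satisfies
\begin{equation}\label{eq;cone}
\phi_w'=\phi_w(1-\phi_w)+o(1),
\end{equation}
uniformly in $w$. Choose $\tau_1$ so that the error term is less than $1/8$ in absolute value for $\tau\ge\tau_1$. After that time, $\phi_w$ can cross the value $\frac12$ only upwards.

For $\sigma>\tau_1$, let $D_\sigma$ be the range of $e(\sigma)P(\sigma)$. For nonzero $w\in D_\sigma$ we have $\phi_w(\sigma)=0$, so $\phi_w\le\frac12$ on $[\tau_1,\sigma]$. Let $D$ be a limit of the $D_\sigma$ in the Grassmannian as $\sigma\to\infty$. Then $\phi_w\le\frac12$ on $[\tau_1,\infty)$ for all nonzero $w\in D$.

Fix $\mu\in(0,\frac12)$. If $\phi_w\ge\mu$ at a time after which the error in \eqref{eq;cone} is less than $\mu/4$, then $\phi_w'\ge\mu/4$ until $\phi_w$ exceeds $\frac12$. This is impossible for $w\in D$. Thus $\phi_w\to0$ uniformly on $D\setminus\{0\}$. Since $\dim D$ equals the rank of $P$, it follows that $e^{-1}\Pi e-P\to0$.
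\end{proof}

Lemma \ref{lem;growth} now applies to $D$. It shows that $|w|=e^{o(\tau)}$ for nonzero $w\in D$, while $|w|\ge e^{\tau/2+o(\tau)}$ for $w\notin D$. In particular
\begin{equation}\label{eq;D}
D=\{w\in W:\ |w|=O(e^{\tau/4})\},
\end{equation}
and so $D$ is $H$-invariant.

\begin{lemma}\label{lem;subalgebra}
$\fk=\{X\in\fg:\bar X\in D\}$ is an $\Ad(H)$-invariant subalgebra containing $\fh$. Let $K_0$ be the corresponding connected subgroup. The second fundamental form $\II$ of the immersed orbit $F=K_0\cdot x_0$ satisfies $|\II|\to0$.
\end{lemma}

\begin{proof}
For $X\in\fk$, Lemma \ref{lem;killing} gives $|\bar X|+|A_X|=O(e^{\sigma\tau})$ for every $\sigma>0$. By \eqref{eq;bracket} and \eqref{eq;D}, $\fk$ is closed under brackets. It is $\Ad(H)$-invariant because $D$ is $H$-invariant, and it clearly contains $\fh$.

We have $T_{x_0}F=D$. View $\II$ as a bilinear map between the fixed spaces $D\times D$ and $W/D$, namely
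$$\II(\bar X,\bar Y)=A_Y\bar X \bmod D,\qquad X,Y\in\fk .$$
The bounds above and Lemma \ref{lem;growth} show that $|\II|=O(e^{\sigma\tau})$ for every $\sigma>0$.

The derivative of $\II$ is $\Gamma|_{D\times D}$ modulo $D$, which has norm $o(1)$. By Lemma \ref{lem;growth}, norms on $D$ vary at the logarithmic rate $o(1)$, and norms on $W/D$ at the rate $\frac12+o(1)$. Hence
$$|\II|'\ge(\tfrac12-o(1))|\II|-o(1).$$
Fix $\mu>0$. If $|\II|\ge\mu$ at a sufficiently late time, then $|\II|'\ge|\II|/3$ from that time on. This contradicts the subexponential bound, so $|\II|\to0$.
\end{proof}

By \eqref{eq;basic} and Lemma \ref{lem;D}, every curvature component with one entry in $D^\perp$ tends to zero. The Gauss equation and Lemma \ref{lem;subalgebra} then give, for $h=\gm|_F$,
\begin{equation}\label{eq;Gauss}
\Ric(h)=\Ric(\gm)|_D+o(1)=\tfrac12h+o(1).
\end{equation}
The manifold $(F,h)$ is homogeneous, hence complete. By Myers' theorem it is compact, and therefore embedded in $M$.

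Let $K=\{\kappa\in G:\kappa F=F\}$. This closed subgroup contains $K_0$. It contains $H$, since $H$ normalizes $K_0$ and fixes $x_0$. It is compact, because $G$ acts properly on $M$. So $F=K/H$, and part (a) of the proposition is Lemma \ref{lem;D}.

For part (b), it remains to show that $h(\tau)$ stays in a compact subset of $\cP$. By \eqref{eq;Gauss} and Bishop's inequality, $\vol(F,h)\le C$. Since $\Rm$ and $\II$ are bounded, the normal exponential map of $F$ has bounded Jacobian on the bundle of unit discs. Its image contains $B(x_0,1)$, so \eqref{eq;basic} gives $\vol(F,h)\ge c$. (If $k=n$, then $F=M$ and this bound is immediate.)

We now use the Palais--Smale theorem of B\"ohm, Wang and Ziller \cite[Theorem A]{BWZ04}. It concerns a sequence of invariant metrics of volume one on a connected homogeneous space of a compact Lie group. If their scalar curvatures lie in a compact subset of $(0,\infty)$ and their traceless Ricci tensors tend to zero in norm, then a subsequence converges to an invariant Einstein metric.

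By \eqref{eq;Gauss} and the two volume bounds, this theorem applies to the unit volume rescalings of $h(\tau_i)$, for any sequence $\tau_i\to\infty$, and the scaling factors are bounded above and below. So every such sequence $h(\tau_i)$ has a subsequence converging in $\cP$. This proves (b). \qed

\end{document}
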